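\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}

\title[Ill-posedness for Lipschitz Hamiltonians]{Hamilton--Jacobi equations with Brownian noise are ill posed for Lipschitz Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $du=H(Du)\circ dB$, with $B$ a Brownian motion, is known to be well posed if $H\in C^{1,\eps}$, and scaling points to Lipschitz continuity as the critical condition. We show that this endpoint fails in every dimension $d\ge2$. We construct a compactly supported, everywhere differentiable Hamiltonian with bounded gradient, and a bounded Lipschitz initial datum, for which the Wong--Zakai approximations almost surely diverge on every time interval $[0,T]$. The solutions with mollified Hamiltonians diverge as well. For $d\ge3$, divergence also occurs for an analytic periodic datum.
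\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic Hamilton--Jacobi equation
\begin{equation}\label{E:main}
 du=H(Du)\circ dB\quad\text{in }\RR^d\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $B$ is a real Brownian motion, $u_0$ is Lipschitz and $H:\RR^d\to\RR$. We ask how regular $H$ must be for \eqref{E:main} to have a meaning.

If $B$ is replaced by a piecewise $C^1$ path, then \eqref{E:main} has a unique viscosity solution for every continuous $H$ \cite{CL,CIL}. The solution for $B$ itself is sought as the limit of these solutions as the path approaches $B$. This is the Wong--Zakai limit.

Lions and Souganidis \cite{LS1,LS2} proved that the limit exists for all continuous paths and all data exactly when $H$ is a difference of convex functions; see \cite{Snotes} for a survey. This hypothesis underlies much of the later theory, including numerical schemes \cite{Seeger}, long-time behavior \cite{GGLS} and the Neumann problem \cite{GS}. Brownian paths allow for rougher Hamiltonians. Lions, Seeger and Souganidis \cite{LSS} showed by interpolation that, roughly, a path of regularity $\alpha$ can be paired with a Hamiltonian of regularity $2(1-\alpha)$. In particular, $H\in C^{1,\eps}$ is sufficient for Brownian motion. They also gave examples of ill-posedness for Hamiltonians that are not Lipschitz.

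For $\alpha=1/2$ this count asks for exactly one derivative. So does the formal It\^o form of the equation,
\begin{equation}\label{E:ito}
 du=H(Du)\,dB+\tfrac12\,D^2u\,DH(Du)\cdot DH(Du)\,dt,
\end{equation}
whose coefficients are locally bounded when $H$ is Lipschitz. Whether Lipschitz continuity is enough is the endpoint question left open by \cite{LSS}. We answer it in the negative for all $d\ge2$. To our knowledge, no Lipschitz counterexample was known in any dimension.

\subsection{Ill-posedness results: method of proof and main difficulties}

For every $d\ge2$ we construct a compactly supported $H$, differentiable everywhere and with bounded gradient, and a bounded Lipschitz $u_0$. Almost surely, the following hold at points $(z,t)$ with $t>0$ arbitrarily small (Theorem~\ref{T:plane}).
\begin{itemize}
\item Regularizing the path fails: the solutions driven by the dyadic piecewise linear interpolations of $B$, or by mollifications of $B$, have no limit at $(z,t)$.
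\item Regularizing the Hamiltonian fails: the pathwise solutions of \eqref{E:main} with $H$ replaced by its mollifications have no limit at $(z,t)$.
\end{itemize}
There is no convergence in probability either. The approximations stay bounded, so the failure is by oscillation and not by blow-up.

We first describe the mechanism heuristically. The function $\delta\sin(p_1/\delta)$ tends to zero with $\delta$, but its It\^o correction in \eqref{E:ito} does not. It therefore acts as a viscosity in the first variable. Our Hamiltonian is a smooth function plus a sum of such oscillations, with rapidly decreasing wavelengths. Each is cut off to a thin layer $\{p_2\approx q\}$, and the layers accumulate at $q=0$. Refining the approximation switches the layers on one at a time.

The first difficulty is that switching on layers only adds viscosity, and the total amount is bounded, which suggests convergence. What oscillates in our example is the arrangement of the viscous layers. Take the datum $g(x)+y_+$, with $g$ a bump, and think of the solution as the upper envelope of slices $qy+V_q(x,t)$, $0\le q\le1$. A slice can pass its profile to a slice with larger small $q$ at little cost, but not to one with much smaller $q$. The smooth part of $H$ erodes the bump, and only viscous slices retain some of it. If there is an inviscid gap above a viscous layer, the remainder is passed to the gap and stays there. If there is no gap, it diffuses away. We switch the layers on in an order that opens and closes a gap infinitely often.

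The second difficulty is to justify this picture uniformly in the number of layers, some of which overlap. Here we build on the test functions of Gassiat and Seeger \cite[Sections 2.4 and 4]{GS}, whose construction goes back to \cite{LS2} and also appears in \cite{Seeger}. If $L$ is so convex that $L-(B_t-B_s)H$ remains convex, then the Legendre transform of the latter solves the equation. In \cite{GS} the convex function that absorbs the noise is fixed, and it serves for a short time. We restart the construction whenever $B$ has moved by a prescribed amount, and we add up the cost of the restarts. Conversely, the Legendre transform of a solution is itself a convex function that absorbs the noise, and this shows that a cost of the same order is really paid. The outcome is a comparison principle between solutions of \eqref{E:main} and deterministic barriers (Proposition~\ref{P:comparison}).

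The localization in that proof is a form of Evans's perturbed test function method \cite{Evans}. Alternating two constructions along separated scales is a familiar way to defeat convergence; see Nadirashvili \cite{Nad} and Ziliotto \cite{Zil}. The planar example also relies on the absence of a uniform speed of propagation, first observed for rough Hamilton--Jacobi equations by Gassiat \cite{Gas}.

\subsection{Periodic data}

The planar example uses the whole half-plane $\{y<0\}$. In dimension three the same comparison principle yields a purely local obstruction. For $u_0=\cos z_1-\cos z_2-\cos z_3$ and a suitable Lipschitz $H$, the approximations do not converge even in law (Theorem~\ref{T:torus}). In this case two viscosities act in the same layer, in directions where $u_0$ has opposite curvatures, and the second cancels the effect of the first.

\subsection{Organization of the paper}

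Section~\ref{S:prelim} collects the stability estimates and the property of Brownian paths that we use, and defines the oscillating Hamiltonians. Section~\ref{S:test} treats test functions in one variable, and Section~\ref{S:comparison} proves the comparison principle. The two counterexamples are in Sections~\ref{S:plane} and~\ref{S:torus}. Section~\ref{S:open} discusses what is not covered. Two auxiliary lemmas are proved in the Appendix.

\subsection{Notation}

We write $\norm{\cdot}_K$ for the supremum norm on $K$. The oscillation and total variation of a path $\zeta$ are $\osc\zeta$ and $\TV(\zeta)$. We set $X_\pm=\max(\pm X,0)$ and $\langle x\rangle=\sqrt{1+x^2}$. A \emph{dyadic} number is one of the form $2^{-m}$ with $m\in\mathbb N$. A \emph{box} is a product of compact intervals, possibly degenerate. Finally, $c_*=2^{-19}$ and, for $X\in\RR$,
\[
 \MM^+(X)=8X_+-c_*X_-,\qquad \MM^-(X)=c_*X_+-8X_-.
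\]
The function $\MM^+$ is nondecreasing, sublinear and $8$-Lipschitz.

\section{Preliminaries}\label{S:prelim}

\subsection{The solution operators}

A \emph{driver} is a finite sum $A(t,p)=\sum_lE_l(p)\zeta_l(t)$ with continuous paths $\zeta_l$. For each $l$ we require that either $E_l\in C^2(\RR^d)$, or $E_l$ is Lipschitz and $\zeta_l$ is piecewise $C^1$. For a Lipschitz function $f$, let $S^A(s,t)f$ be the value at time $t$ of the solution of
\[
 du=\sum_lE_l(Du)\,d\zeta_l,\qquad u(\cdot,s)=f.
\]
For piecewise $C^1$ paths this is the viscosity solution. In general it is the limit, uniform on $\RR^d\times[s,T]$, of the viscosity solutions for the piecewise linear interpolations of the paths \cite{LS2}, \cite[Section 7]{Snotes}. The following properties are classical for piecewise linear paths and pass to the limit.
\begin{enumerate}[(S1)]
\item The operators have the flow property and commute with adding constants. The datum $p\cdot z$ evolves into $p\cdot z+A(t,p)-A(s,p)$.
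\item Let $O\subset\RR^d$ be open and convex. Two solutions with the same driver that are ordered on $(\overline O\times\{s\})\cup(\partial O\times[s,t])$ are ordered in $O\times[s,t]$.
\item If $A=\sum_kA_k(t,p_k)$ and $f=\sum_kf_k(z_k)$, then $S^Af=\sum_k(S^{A_k}f_k)(z_k)$.
\end{enumerate}

\subsection{Convex compensators}

\begin{definition}
Let $K$ be a box. A function $L:[s,t]\times K\to\RR$ is a \emph{compensator} for the driver $A$ if it is convex and continuous in $p$, and $\tau\mapsto L(\tau,p)+A(\tau,p)$ is nonincreasing for each $p\in K$. We write $L^*(\tau,z)=\max_{p\in K}\{p\cdot z-L(\tau,p)\}$.
\end{definition}

No continuity in time is required. The sum of compensators for $A$ and $\bar A$ is a compensator for $A+\bar A$. The next lemma, proved in the Appendix, recasts the arguments of \cite{LS2,GS} in this language.

\begin{lemma}\label{L:comp}
Let $f$ be Lipschitz.
\begin{enumerate}[(i)]
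\item If $L$ is a compensator for $A$ and $f\le L^*(s,\cdot)$, then $S^A(s,t)f\le L^*(t,\cdot)$.
\item If $Df\in K$ a.e.\ and $L$ is a compensator for $A-\bar A$ with $L(s,\cdot)\le0$, then
\[
 S^A(s,t)f-S^{\bar A}(s,t)f\le-\min_KL(t,\cdot).
\]
\item If $d=1$, the function $L(\tau,p)=\sup_z\{pz-S^A(s,\tau)f(z)\}$ is a compensator for $A$ on any compact interval on which $L(s,\cdot)$ is finite.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{C:stab}
Suppose that $Df\in K$ a.e., that $K$ lies in a ball of radius $\rho$, and that $A-\bar A=\sum_lE_l\zeta_l$. Then
\[
 \norm{S^A(s,t)f-S^{\bar A}(s,t)f}_{\RR^d}\le\sum_l\min\Big\{\norm{E_l}_K\TV(\zeta_l),\ \big(\rho^2\norm{D^2E_l}_K+\norm{E_l}_K\big)\osc\zeta_l\Big\},
\]
where $\TV$ and $\osc$ are taken over $[s,t]$.
\end{corollary}

\begin{proof}
Let $P$ be the center of the ball. Both $-\norm{E}_K\TV(\zeta|_{[s,\tau]})$ and
\[
 \tfrac12\norm{D^2E}_K(\osc\zeta)\big(|p-P|^2-\rho^2\big)-E(p)\big(\zeta(\tau)-\zeta(s)\big)
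\]
are compensators for $E\zeta$, and both are nonpositive at $\tau=s$. Choose one for each $l$, add, and apply Lemma~\ref{L:comp}(ii). Then exchange $A$ and $\bar A$.
\end{proof}

In particular, $S^Af$ depends only on the values of $A$ on $K$, and $f$ is stationary if $A$ vanishes there.

\subsection{The Brownian path}

For a continuous path $B$ and $\lambda>0$, the \emph{$\lambda$-exit times} are $\sigma_0=0$ and $\sigma_{m+1}=\inf\{t>\sigma_m:|B_t-B_{\sigma_m}|=\lambda\}$.

\begin{definition}
The path $B$ is \emph{$\lambda_0$-regular} on $[0,T]$ if, for every dyadic $\lambda\le\lambda_0$ and every interval $I\subset[0,T]$ with $|I|\ge\lambda^{3/2}$, the number of $\lambda$-exit times in $I$ lies between $|I|/(2\lambda^2)$ and $2|I|/\lambda^2$.
\end{definition}

\begin{lemma}\label{L:regular}
Almost surely, Brownian motion is $\lambda_0$-regular on $[0,T]$ for some $\lambda_0>0$.
\end{lemma}

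The proof is in the Appendix. We use regularity first through the following estimate.

\begin{lemma}\label{L:crude}
Let $B$ be $\lambda_0$-regular on $[0,T]$, and let $I\subset[0,T]$ have length $\delta<1$ with $\delta^{2/3}\le\lambda_0$. Then $\osc_IB\le C\delta^{1/3}$.

Let moreover $K$ be a cube of half-side $r=\delta^{2/5}$, let $0<\delta'\le\delta$, and suppose that $\norm{E}_K\le\kappa\delta'$ and $\norm{D^2E}_K\le\kappa/\delta'$. If $Df\in K$ a.e.\ and $[s,t]\subset I$, then for every driver $A$
\[
 \norm{S^{A+EB}(s,t)f-S^A(s,t)f}_{\RR^d}\le C\kappa\,\delta^{9/10}.
\]
Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
For dyadic $\lambda\le\delta^{2/3}$, let $\zeta$ interpolate $B$ linearly between the endpoints of $I$ and the $\lambda$-exit times in $I$. Then $|B-\zeta|\le2\lambda$ on $I$ and $\TV(\zeta)\le2\lambda(2\delta/\lambda^2+1)\le6\delta/\lambda$. Taking $\lambda$ comparable to $\delta^{2/3}$ gives the first claim. For the second, write $EB=E\zeta+E(B-\zeta)$. Corollary~\ref{C:stab} gives the bound $C\kappa(\delta'\delta/\lambda+r^2\lambda/\delta')$, and we take $\lambda$ comparable to $\delta'\delta^{1/10}$.
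\end{proof}

\subsection{The oscillating Hamiltonians}\label{SS:layers}

Let $\chi_i\in C^\infty(\RR^d;[0,1])$ and $k(i)\in\{1,\dots,d\}$, for $i\ge1$. We assume that, for some $N\ge2$,
\begin{equation}\label{A:layers}
 \left\{\begin{aligned}
 &\norm{\chi_i}_{C^3}\le N^i,\\
 &\text{at each point at most two of the $\chi_i$ are nonzero,}\\
 &\dist(\supp\chi_i,\supp\chi_j)\ge N^{-j}\quad\text{whenever }i\ge j+4.
 \end{aligned}\right.
\end{equation}
Given a dyadic $\delta_1$, we set $\delta_{i+1}=\delta_i^{10}$ and
\[
 H_i(p)=\delta_i\,\chi_i(p)\sin\frac{p_{k(i)}}{\delta_i},\qquad
 H^n=\sum_{i\le n}H_i,\qquad
 \Theta^n_k=\sum_{i\le n,\ k(i)=k}\chi_i^2.
\]
We call $H_i$ the $i$th \emph{layer}. The number $\delta_1$ is always taken so small that $N^{i+3}\delta_i^{1/10}\le1$ for all $i$. Then $|D^lH_i|\le C\delta_i^{1-l}$ for $0\le l\le3$, and $|DH_i|\le\chi_i+2^{-i}$. Hence $\sum_iH_i$ is Lipschitz. Note also that $\sum_k\Theta_k^n\le2$.

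We consider piecewise $C^1$ approximations $(B^\nu)_{\nu\ge1}$ of $B$ such that, on $[0,1]$ and for some constant $C$ that may depend on $B$,
\begin{equation}\label{A:approx}
 \norm{B^\nu-B}_{[0,1]}\le C2^{-\nu/3},\qquad \TV(B^\nu)\le C2^\nu.
\end{equation}
Almost surely, this holds for the piecewise linear interpolation with mesh $2^{-\nu}$, and for mollification at scale $2^{-\nu}$. The next lemma reduces both kinds of regularization to truncating the sum of layers.

\begin{lemma}\label{L:reduction}
Let $F\in C^\infty(\RR^d)$ and $H=F+\sum_iH_i$. Let $u_0$ be Lipschitz, and set $u_n(\cdot,t)=S^{(F+H^n)B}(0,t)u_0$. Assume \eqref{A:approx}, and let $\varrho_\eps$ be a smooth compactly supported mollifier. Define $2^{-\nu_n}=\delta_n^6$ and $\eps_n=\delta_n^3$. Then, uniformly on $\RR^d\times[0,1]$,
\[
 S^{HB^{\nu_n}}(0,\cdot)u_0-u_n\to0\qquad\text{and}\qquad S^{(H*\varrho_{\eps_n})B}(0,\cdot)u_0-u_n\to0.
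\]
\end{lemma}

\begin{proof}
Put $R_n=\sum_{i>n}H_i$, so that $|R_n|\le2\delta_n^{10}$, and let $K$ be a box containing the values of $Du_0$. In the first case the drivers differ by $R_nB^{\nu_n}+(F+H^n)(B^{\nu_n}-B)$. Corollary~\ref{C:stab} bounds the difference of the solutions by $C(\delta_n^{10}\delta_n^{-6}+\delta_n^{-1}\delta_n^2)$. In the second case
\[
 \norm{H*\varrho_{\eps_n}-(F+H^n)}_{C^2(K)}\le C\big(\eps_n\delta_n^{-2}+\delta_n^{10}\eps_n^{-2}\big)\to0,
\]
and the corollary applies again.
\end{proof}

\section{Oscillating Hamiltonians: test functions}\label{S:test}

In this section $d=1$, $M\ge1$, and $B$ is $\lambda_0$-regular on $[0,T]$. We fix $I=[s,s+\delta]\subset[0,T]$ and $r=\delta^{2/5}$, where $\delta$ is sufficiently small in terms of $M$ and $\lambda_0$. All compensators are defined on $I\times[-r,r]$, and the constants in $O(\cdot)$ are absolute. Regularity can be used on $I$ for every dyadic $\lambda\le\delta^{3/4}$.\subsection{The cost of a compensator}

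\begin{lemma}\label{L:upper}
Let $0<\delta'\le\delta$, $\theta\in[0,1]$, $a>0$, $P\in\RR$ and $G(p)=\pm\theta\delta'\sin((P+p)/\delta')$. There is a compensator $\Lambda$ for $GB$ such that
\[
 \Lambda(s,p)\le\frac{p^2}{2a}\qquad\text{and}\qquad\Lambda(s+\delta,p)\ge\frac{p^2}{2a}-4\theta^2a\delta-O(\delta^{5/4}).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the largest dyadic number with $\lambda\le(\delta')^{3/4}$ and $\theta a\lambda\le\delta'$. Let $\sigma(t)$ be the last $\lambda$-exit time in $[0,t]$, and let $m(t)$ be the number of $\lambda$-exit times in $(s,t]$. Set
\[
 \Lambda(t,p)=\frac{p^2}{2a}-G(p)\big(B_t-B_{\sigma(t)}\big)-\theta\delta'\lambda\,\big(1+m(t)\big).
\]
This is convex in $p$, because $\lambda|G''|\le\theta\lambda/\delta'\le1/a$. The function $\Lambda+GB$ is constant between exit times, and at an exit time it jumps by $\pm\lambda G(p)-\theta\delta'\lambda\le0$. So $\Lambda$ is a compensator, and $\Lambda(s,p)\le p^2/(2a)$.

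Finally, $m(s+\delta)\le2\delta/\lambda^2$ and $1/\lambda\le2(\delta')^{-3/4}+2\theta a/\delta'$. Therefore
\[
 \frac{p^2}{2a}-\Lambda(s+\delta,p)\le2\theta\delta'\lambda+\frac{2\theta\delta'\delta}{\lambda}\le2\delta^{7/4}+4\delta^{5/4}+4\theta^2a\delta.\qedhere
\]
\end{proof}

No compensator can do better than this by more than a constant factor.

\begin{lemma}\label{L:lower}
Let $0<\delta'\le\delta$, $\theta\in[0,1]$ and $0<a\le M$. Suppose that $|G|\le2\delta$, and that $G$ takes the values $\theta\delta'$ and $-\theta\delta'$ alternately along an arithmetic progression $(p_j)_{j\in\mathbb Z}$ of step $\pi\delta'$. If $L$ is a compensator for $GB$ with $L(s,p)\le p^2/a$, then
\[
 L(s+\delta,0)\le-\frac{\theta^2a\delta}{320}+O(\delta^{5/4}).
\]
\end{lemma}

\begin{proof}
Put $e=2\delta\osc_IB$, which is $O(\delta^{4/3})$ by Lemma~\ref{L:crude}. The definition of a compensator gives
\begin{equation}\label{E:trivial}
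 L(t',p)\le L(t,p)+e\qquad\text{for }t\le t'\text{ in }I.
\end{equation}
This proves the claim if $\theta a<80(\delta')^{1/4}$. Otherwise choose a dyadic $\lambda$ with
\[
 40\,\delta'\le\theta a\lambda<80\,\delta',
\]
so that $\lambda\le(\delta')^{3/4}$. Let $t_0<\dots<t_{\bar m}$ be the $\lambda$-exit times in $I$. Write $L_m(j)=L(t_m,p_j)$ for the $j$ with $|p_j|\le r$.

Between $t_m$ and $t_{m+1}$ the path moves by $\pm\lambda$. Hence $L_{m+1}(j)\le L_m(j)-\theta\delta'\lambda$ for all $j$ of one parity. We use convexity at time $t_m$ for these $j$, and at time $t_{m+1}$ for the others. In both cases we obtain, except for the two extreme indices,
\begin{equation}\label{E:heat}
 L_{m+1}(j)\le\tfrac12\big(L_m(j-1)+L_m(j+1)\big)-\theta\delta'\lambda.
\end{equation}
We claim that, for $0\le m\le\bar m$,
\begin{equation}\label{E:induction}
 L_m(j)\le\frac{2p_j^2}{a}+e-\frac m2\,\theta\delta'\lambda.
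\end{equation}
For $m=0$ this follows from \eqref{E:trivial}. It also follows from \eqref{E:trivial} at the extreme indices, for every $m$. Indeed, there $p_j^2/a\ge r^2/(4M)$, while
\[
 \frac{\bar m}{2}\,\theta\delta'\lambda\le\frac{\theta\delta'\delta}{\lambda}\le M\delta\le\frac{r^2}{4M}.
\]
At the other indices \eqref{E:induction} follows by induction from \eqref{E:heat}, since $2\pi^2(\delta')^2/a\le\theta\delta'\lambda/2$.

Now apply \eqref{E:induction} at the two grid points adjacent to $0$, and use convexity and \eqref{E:trivial}. Since $\bar m\ge\delta/(2\lambda^2)-1$, we get
\[
 L(s+\delta,0)\le2e+\theta\delta'\lambda-\frac{\theta\delta'\delta}{4\lambda}\le O(\delta^{4/3})-\frac{\theta^2a\delta}{320}.\qedhere
\]
\end{proof}

\subsection{The evolution of a parabola}

For $0<|Y|\le M$ we define
\[
 h_Y(x)=\sgn(Y)\max_{|p|\le r}\Big\{px-\frac{p^2}{2|Y|}\Big\},
\]
and we set $h_0=0$. Then $|h_Y'|\le r$, and $h_Y(x)=Yx^2/2$ for $|x|\le r/M$.

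\begin{proposition}\label{P:cell}
Let $\delta'>\delta''$ be dyadic numbers not exceeding $\delta$. Let $\theta_1,\theta_2\in[0,1]$, $P\in\RR$, and $G=G_1+G_2$ with
\[
 G_1(p)=\theta_1\delta'\sin\frac{P+p}{\delta'},\qquad G_2(p)=\theta_2\delta''\sin\frac{P+p}{\delta''}.
\]
Then, for $|Y|\le M$,
\[
 \big(S^{GB}(s,s+\delta)h_Y\big)(0)\le(\theta_1^2+\theta_2^2)\,\MM^+(Y)\,\delta+O(\delta^{5/4}).
\]
\end{proposition}

\begin{proof}
If $Y=0$, the left-hand side is $G(0)(B_{s+\delta}-B_s)=O(\delta^{4/3})$. If $Y>0$, add the compensators that Lemma~\ref{L:upper} gives for $G_1$ and $G_2$ with $a=2Y$, and apply Lemma~\ref{L:comp}(i).

Let $Y=-a<0$. Changing the sign of the solution replaces $G(p)$ by $-G(-p)$, which amounts to replacing $P$ by $-P$. So it suffices to prove, for every $P$, that $V=(S^{GB}(s,s+\delta)h_a)(0)$ satisfies
\begin{equation}\label{E:rise}
 V\ge c_*(\theta_1^2+\theta_2^2)a\delta-O(\delta^{5/4}).
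\end{equation}
Let $L$ be the compensator of Lemma~\ref{L:comp}(iii) for the datum $h_a$. Then $L(s,p)=p^2/(2a)$ and $V\ge-L(s+\delta,0)$.

The ratio $\delta'/\delta''$ is an even integer, so $G_2$ vanishes at the points where $P+p\in(\mathbb Z+\frac12)\pi\delta'$. Lemma~\ref{L:lower}, applied along these points, gives
\[
 V\ge\frac{\theta_1^2a\delta}{320}-O(\delta^{5/4}).
\]
Next let $\Lambda$ be the compensator of Lemma~\ref{L:upper} for $-G_1B$. Then $L+\Lambda$ is a compensator for $G_2B$, and it is at most $p^2/a$ at time $s$. Lemma~\ref{L:lower} now gives
\[
 V\ge\frac{\theta_2^2a\delta}{320}-4\theta_1^2a\delta-O(\delta^{5/4}).
\]
Add $1281$ times the first bound to the second. Since $320\cdot1282<2^{19}$, we obtain \eqref{E:rise}.
\end{proof}

\section{Oscillating Hamiltonians: the comparison principle}\label{S:comparison}

We return to dimension $d$ and to the layers of Subsection~\ref{SS:layers}. The point of the next result is that $\delta_*$ does not depend on $n$.

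\begin{proposition}\label{P:comparison}
Assume \eqref{A:layers}, and let $M\ge1$, $\gamma\in(0,1)$ and $\lambda_0>0$. There is $\delta_*=\delta_*(d,N,M,\gamma,\lambda_0)>0$ such that the following holds whenever $\delta_1\le\delta_*$.

Let $B$ be $\lambda_0$-regular on $[0,T]$, where $T\ge1$, let $[t_1,t_2]\subset[0,T]$, and let $n\ge1$. Let $F\in C^2(\RR^d)$ satisfy $F(0)=0$ and $|DF|\le M$. For a Lipschitz $f$, set
\[
 u(\cdot,t)=S^A(t_1,t)f,\qquad A(t,p)=F(p)t+H^n(p)B_t.
\]
Let $\psi\in C^3(\RR^d\times[t_1,t_2])$ have all derivatives of orders $1$, $2$ and $3$ bounded by $M$.
\begin{enumerate}[(i)]
\item Suppose that at each point there is a matrix $X=\operatorname{diag}(X_1,\dots,X_d)\ge D^2\psi$, with $|X_k|\le M$, such that
\[
 \psi_t\ge F(D\psi)+\sum_k\Theta^n_k(D\psi)\,\MM^+(X_k)+\gamma.
\]
If $f\le\psi(\cdot,t_1)-\gamma$, then $u\le\psi$.
\item Suppose that at each point there is a diagonal matrix $X\le D^2\psi$, with $|X_k|\le M$, such that
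\[
 \psi_t\le F(D\psi)+\sum_k\Theta^n_k(D\psi)\,\MM^-(X_k)-\gamma.
\]
If $f\ge\psi(\cdot,t_1)+\gamma$, then $u\ge\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (ii) is part (i) applied to $-u$, with $-F(-p)$ and $\chi_i(-p)$ in place of $F$ and $\chi_i$. We prove (i). The constants in $O(\cdot)$ depend only on $d$ and $M$.

By Corollary~\ref{C:stab} with $\bar A=0$, the function $t\mapsto\sup_z(u-\psi)(z,t)$ is continuous. If the claim is false, this function has a first zero $t_0>t_1$. Then $u\le\psi$ for $t\le t_0$ and, after a translation,
\begin{equation}\label{E:touch}
 u(0,t_0)\ge\psi(0,t_0)-\delta_n^2.
\end{equation}
Let $P=D\psi(0,t_0)$ and $b=\psi_t(0,t_0)$, and let $X$ be the matrix given at $(0,t_0)$.

\smallskip
\emph{Step 1: choice of the scale.} Let $K_i$ be the cube with center $P$ and half-side $\delta_i^{2/5}$. Let $j$ be the smallest $i\le n$ such that $K_i$ meets $\supp\chi_i$, and let $j=n$ if there is no such $i$. Put
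\[
 \delta=\delta_j,\qquad r=\delta^{2/5},\qquad K=K_j,\qquad s=\max(t_0-\delta,t_1).
\]
For $i<j$ the cube $K\subset K_i$ misses $\supp\chi_i$. By \eqref{A:layers}, it also misses $\supp\chi_i$ for $j+4\le i\le n$. So only the layers with $j\le i\le j+3$ contribute to $H^n$ on $K$.

\smallskip
\emph{Step 2: the test function.} Let $Y_k=X_k+\gamma/32$, and use the functions $h_Y$ of Section~\ref{S:test} with $M+1$ in place of $M$. Define
\[
 \phi(z)=\psi(0,t_0)+P\cdot z+\sum_kh_{Y_k}(z_k),\qquad U(\cdot,t)=S^A(s,t)\phi.
\]
Then $D\phi\in K$. Let $\rho=r/(M+1)$ and $Q=(-\rho,\rho)^d$. Taylor's formula gives
\begin{equation}\label{E:taylor}
 \psi(z,t)\le\phi(z)-\frac\gamma{64}|z|^2+b\,(t-t_0)+O(\delta^{6/5})\quad\text{on }\overline Q\times[s,t_0].
\end{equation}
Lemma~\ref{L:crude}, applied with $\kappa=C$ to each of the at most four layers, and Corollary~\ref{C:stab}, applied to $F$, give
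\begin{equation}\label{E:Ucrude}
 |U-\phi|\le O(\delta^{9/10})\quad\text{on }\RR^d\times[s,t_0].
\end{equation}
On $\partial Q$ we have $|z|^2\ge\delta^{4/5}/(M+1)^2$. Hence, if $\delta_*$ is small enough,
\begin{equation}\label{E:lateral}
 u\le\psi\le U-\delta^{17/20}\quad\text{on }\partial Q\times[s,t_0].
\end{equation}

Suppose that $t_0-\delta<t_1$, so that $s=t_1$. Then $u\le\psi-\gamma\le U-\delta^{17/20}$ on $\overline Q\times\{s\}$. By (S2) and \eqref{E:Ucrude},
\[
 u(0,t_0)\le\psi(0,t_0)+O(\delta^{9/10})-\delta^{17/20}.
\]
This contradicts \eqref{E:touch}, because $\delta_n\le\delta$. Thus $s=t_0-\delta$. By \eqref{E:taylor} and \eqref{E:lateral}, the inequality $u\le U-b\delta+O(\delta^{6/5})$ holds on the parabolic boundary of $Q\times[s,t_0]$. So (S2) gives
\begin{equation}\label{E:center}
 u(0,t_0)\le U(0,t_0)-b\delta+O(\delta^{6/5}).
\end{equation}

\smallskip
\emph{Step 3: freezing the coefficients.} Let $\bar U$ be the solution with datum $\phi$ at time $s$ when $F$ and the $\chi_i$ are replaced by the constants $F(P)$ and $\chi_i(P)$. The change in the $i$th layer is
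\[
 E_i(p)=\delta_i\big(\chi_i(p)-\chi_i(P)\big)\sin(p_{k(i)}/\delta_i).
\]
It satisfies the hypothesis of Lemma~\ref{L:crude} with $\delta'=\delta_i$ and $\kappa=CN^ir$. The change in $F$ is $O(r)$ on $K$. Consequently
\[
 |U-\bar U|\le O\big(N^{j+3}\delta^{13/10}+r\delta\big)=O(\delta^{6/5}).
\]
The frozen problem has separated variables, with at most two wavelengths in each variable. By (S3) and Proposition~\ref{P:cell},
\[
 \bar U(0,t_0)\le\psi(0,t_0)+\delta\Big(F(P)+\sum_k\Theta_k^n(P)\MM^+(Y_k)\Big)+O(\delta^{5/4}).
\]
Replacing $Y_k$ by $X_k$ changes the bracket by at most $\gamma/2$, so the bracket is at most $b-\gamma/2$. With \eqref{E:center} we find
\[
 u(0,t_0)\le\psi(0,t_0)-\gamma\delta/2+O(\delta^{6/5}).
\]
This contradicts \eqref{E:touch} if $\delta_*$ is small enough.
\end{proof}

\section{Divergence in dimension two and higher}\label{S:plane}

We can now state the main result precisely.

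\begin{theorem}\label{T:plane}
Let $d\ge2$. There exist
\begin{itemize}
\item a compactly supported $H:\RR^d\to\RR$ that is differentiable everywhere, has bounded gradient, and is smooth outside a hyperplane,
\item a bounded Lipschitz function $u_0$, and
\item points $(z_j,t_j)\to(0,0)$ with $0<t_j\le1$,
\end{itemize}
such that, almost surely, the following hold for infinitely many $j$.
\begin{enumerate}[(i)]
\item For every sequence $(B^\nu)$ satisfying \eqref{A:approx}, the viscosity solutions of $u_t=H(Du)\dot B^\nu$, $u(\cdot,0)=u_0$, have no limit at $(z_j,t_j)$ as $\nu\to\infty$.
\item For every smooth compactly supported mollifier $\varrho_\eps$, the solutions of \eqref{E:main} with Hamiltonian $H*\varrho_\eps$ have no limit at $(z_j,t_j)$ as $\eps\to0$.
\end{enumerate}
Neither family converges in probability at any of the points $(z_j,t_j)$.
\end{theorem}

It is enough to treat $d=2$, since we may add variables on which the datum does not depend. We write $z=(x,y)$.

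\subsection{The Hamiltonian}

We fix the constants in the following order.

Let $g(x)=(1-x^2)_+^4$, so that $g\in C^3$, $0\le g\le1$ and $|g'|\le2$. Choose $\mu>0$ such that
\begin{equation}\label{E:mu}
 -\mu g\le-2|g'|+\MM^-(g'')\quad\text{on }\RR.
\end{equation}
This is possible because $g>0$ in $(-1,1)$, while $g''>0$ and $g'=o(g'')$ as $|x|\uparrow1$. Put $c_0=e^{-\mu}$ and $\eta=c_0/100$. The smooth part of the Hamiltonian is
\[
 F(p)=\eta-\sqrt{4p_1^2+\eta^2}.
\]
It is $2$-Lipschitz and satisfies $F(0)=0$ and $-2|p_1|\le F(p)\le\eta-2|p_1|$.

Let $w$ be smooth and nonincreasing, with $w=1$ on $(-\infty,1]$ and $w=0$ on $[2,\infty)$. Choose $\theta\in(0,1)$ with $8\theta^2\norm{w''}_\RR\le\eta$. Set
\[
 \mathcal N(X)=16X_+-c_*\theta^2X_-,\qquad\alpha=c_*\theta^2/64,\qquad\Gamma(x,t)=\exp\Big(-\frac{x^2}{128(1+t)}\Big).
\]
Thus $\Theta\MM^+\le\mathcal N$ whenever $\theta^2\le\Theta\le2$. A direct computation gives
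\[
 \Gamma_t-\mathcal N(\Gamma_{xx})\ge\Big(\frac{x^2}{256(1+t)^2}+\frac{\alpha}{1+t}\Big)\Gamma\ge2|\Gamma_x|-\Gamma.
\]
With $\mu'=1+32\norm{w''}_\RR$, define
\[
 Z(x,t)=\begin{cases}e^{\mu't}\,\Gamma(x,t),&0\le t\le1,\\[1mm] e^{\mu'}\big(\frac2{1+t}\big)^{\alpha}\,\Gamma(x,t),&t\ge1.\end{cases}
\]
Then $0\le Z\le e^{\mu'}$. For $0\le t\le 1$, the function $w''(\pm x+2t)$ vanishes unless $|x|\le2$, and there $\Gamma\ge1/2$. Therefore
\begin{equation}\label{E:Z}
 \begin{aligned}
 Z_t-\mathcal N(Z_{xx})&\ge2|Z_x|+16\,|w''(\pm x+2t)|&&\text{on }\RR\times[0,1],\\
 Z_t-\mathcal N(Z_{xx})&\ge0&&\text{on }\RR\times[1,\infty).
 \end{aligned}
\end{equation}
Choose $T>1$ with $Z(0,T)\le\eta$, and set $\gamma=\eta/(40T)$. Finally, choose $\ell\ge2$ with $4e^{\mu'}\le\eta\ell^2$.

We turn to the layers, all of which have $k(i)=1$. Let $\mathsf a,\mathsf b:\RR\to[0,1]$ be smooth functions such that
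\begin{gather*}
 \supp\mathsf a\subset[-5,1],\quad\mathsf a=1\text{ on }[-4,-3],\quad\mathsf a\ge\theta\text{ on }[-4,0],\quad\mathsf a\le\theta\text{ on }[-2,\infty),\\
 \supp\mathsf b\subset[-11,-3],\quad\mathsf b=1\text{ on }[-10,-4].
\end{gather*}
For $p_2>0$ write $\xi=-\log_\ell p_2$. For $k\ge1$, define
\[
 \chi_{2k-1}(p)=\mathsf a(\xi-10k),\qquad\chi_{2k}(p)=\mathsf b(\xi-10k),
\]
and let all the $\chi_i$ vanish for $p_2\le0$. So layer $2k-1$ is separated from the earlier layers by a gap, which layer $2k$ fills. The odd layers have disjoint supports, as do the even ones, and layers $2k-1$ and $2k$ lie in $\{10k-11\le\xi\le10k+1\}$. Hence \eqref{A:layers} holds for some $N$.

Write $\Theta^n=\Theta^n_1$. By inspection,
\begin{align}
 &\Theta^{2k-1}=1\ \text{ if }p_2=\ell^{3-10k},&&H^{2k-1}=0\ \text{ if }p_2=\ell^{7-10k},\label{E:odd}\\
 &\Theta^{2k}\ge\theta^2\ \text{ if }\ell^{-10k}\le p_2\le1,&&\Theta^{2k}\le\theta^2\ \text{ if }p_2\le\ell^{2-10k}.\label{E:even}
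\end{align}

In the next two lemmas, $B$ is $\lambda_0$-regular on $[0,T]$ and $f$ is a Lipschitz function with
\begin{equation}\label{A:data}
 g(x)+\min(y_+,4)\le f(x,y)\le g(x)+y_++\gamma|x|.
\end{equation}
We denote by $v_n$ the solution with datum $f$ and driver
\[
 F(p)\min(t,1)+H^n(p)B_t.
\]
All the barriers below satisfy the bounds of Proposition~\ref{P:comparison} with a constant $M$ that does not depend on $k$ or $f$. We assume that $\delta_1\le\delta_*$ for this $M$.

\subsection{The odd truncations}

\begin{lemma}\label{L:odd}
For every $k\ge1$, $v_{2k-1}(0,0,T)\ge97\eta$.
\end{lemma}

\begin{proof}
Write $v=v_{2k-1}$, $q=\ell^{3-10k}$ and $q'=\ell^{7-10k}$, so that $q<q'\le\eta$. The driver vanishes on $\{p_1=0\}$. Hence $\min(y_+,4)$ and $qy+1$ are stationary solutions. In particular,
\begin{equation}\label{E:wall}
 v\ge\min(y_+,4)\quad\text{for all }t.
\end{equation}

Let $\tilde v$ be the solution with datum $qy+g(x)$. Then $\tilde v\le qy+1$. By \eqref{E:mu} and \eqref{E:odd}, the function $qy+e^{-\mu t}g(x)-\gamma(1+t)$ satisfies the hypothesis of Proposition~\ref{P:comparison}(ii) on $[0,1]$. Thus $\tilde v(\cdot,1)\ge qy+c_0g-2\gamma$.

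Now $\tilde v\le v$ on $\{y\le4\}$ at time $0$, by \eqref{A:data}. The same inequality holds on $\{y=4\}$ at all times, by \eqref{E:wall}. So (S2) and \eqref{E:wall} give
\[
 v(x,y,1)\ge\max\{qy+c_0g(x)-2\gamma,\ y\}\quad\text{for }y\le4.
\]
Take the convex combination of the two terms that gives $y$ the weight $(q'-q)/(1-q)$, which is at most $q'$. We obtain
\[
 v(x,y,1)\ge q'y+(1-q')c_0g(x)-2\gamma\quad\text{for }y\le4.
\]
By \eqref{E:odd}, the right-hand side is a stationary solution for $t\ge1$. It is at most $4$ on $\{y=4\}$. Using (S2) and \eqref{E:wall} once more, we conclude that $v(0,0,T)\ge(1-q')c_0-2\gamma\ge97\eta$.
\end{proof}

\subsection{The even truncations}

\begin{lemma}\label{L:even}
For every $k\ge1$, $v_{2k}(0,0,T)\le10\eta$.
\end{lemma}

\begin{proof}
Write $v=v_{2k}$, $q^-=\ell^{-10k}$, $q^+=\ell^{2-10k}$ and $R=4e^{\mu'}/q^+$. Then $R\ge1$ and $q^-R\le\eta$.

Let $\beta(y)=\beta_0((y+1)/R)$, where $\beta_0$ is a fixed smooth function with $\beta_0=0$ on $(-\infty,-1]$, $\beta_0=1$ on $[0,\infty)$ and $0\le\beta_0'\le2$. Let $\varphi$ be the convolution of
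\[
 y\mapsto\max\{0,\ q^-(y+R+2),\ y\}
\]
with a fixed smooth, even probability density supported in $[-\eta,\eta]$. Then $\varphi$ is convex and
\[
 \varphi\ge y_+,\qquad0\le\varphi'\le1,\qquad\varphi'=q^-\text{ on }[-R-1,-1],\qquad\varphi(0)\le3\eta.
\]
The derivatives of $\beta$ and $\varphi$ of orders $1$ to $3$ are bounded independently of $k$.

Each barrier $\psi$ below is the sum of $\varphi(y)+\beta(y)Z(x,t)$ and a function of $(x,t)$. So $\psi_y=\varphi'+\beta'Z$, where $0\le\beta'Z\le q^+/2$ and $\beta'$ is supported in $[-R-1,-1]$. It follows that $q^-\le\psi_y\le1$ where $\beta>0$, and that $\psi_y\le q^+$ where $\beta<1$. By \eqref{E:even}, the number $\Theta=\Theta^{2k}(D\psi)$ satisfies
\begin{equation}\label{E:bands}
 \theta^2\le\Theta\le2\ \text{ where }\beta>0,\qquad\Theta\le\theta^2\ \text{ where }\beta<1.
\end{equation}
We use the matrix $X=\operatorname{diag}(\psi_{xx}+\gamma,\ \psi_{yy}+\psi_{xy}^2/\gamma)\ge D^2\psi$. Its second entry plays no role, because $\Theta_2^{2k}=0$.

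\smallskip
\emph{Step 1: the interval $[0,1]$.} For either sign let $W=w(\pm x+2t)$, so that $W_t=-2|W_x|$. Set
\[
 \psi=\varphi+\beta Z+W+\gamma\langle x\rangle+\eta(1+3t).
\]
Since $g(x)\le w(\pm x)$, we have $f\le\psi(\cdot,0)-\gamma$. The properties of $F$ give
\[
 F(D\psi)\le\eta+W_t+2\beta|Z_x|+2\gamma.
\]
By sublinearity and \eqref{E:bands},
\[
 \Theta\MM^+(X_1)\le\Theta\MM^+(W_{xx})+\beta\mathcal N(Z_{xx})+32\gamma.
\]
The first term on the right is at most $\eta$ where $\beta<1$, and at most $16|W_{xx}|$ where $\beta=1$. In both cases it is at most $\eta+16\beta|W_{xx}|$. Hence \eqref{E:Z} yields
\[
 \psi_t-F(D\psi)-\Theta\MM^+(X_1)\ge3\eta-2\eta-34\gamma\ge\gamma.
\]
By Proposition~\ref{P:comparison}(i), $v\le\psi$ for both signs. At $t=1$ the smaller of the two functions $W$ is $w(|x|+2)=0$. Thus
\[
 v(\cdot,1)\le\varphi+\beta Z(\cdot,1)+\gamma\langle x\rangle+4\eta.
\]

\emph{Step 2: the interval $[1,T]$.} The term $F$ is now absent. Set
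\[
 \psi=\varphi+\beta Z+\gamma\langle x\rangle+5\eta+33\gamma(t-1).
\]
Then $v(\cdot,1)\le\psi(\cdot,1)-\gamma$. By \eqref{E:bands} and \eqref{E:Z},
\[
 \Theta\MM^+(X_1)\le\beta\mathcal N(Z_{xx})+32\gamma\le\psi_t-\gamma.
\]
Proposition~\ref{P:comparison}(i) gives $v(0,0,T)\le\varphi(0)+Z(0,T)+5\eta+33\gamma T\le10\eta$.
\end{proof}

\subsection{Almost sure divergence}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
Let $K=[-2,2]\times[0,1]$. By Corollary~\ref{C:stab}, there is $\kappa>0$, depending only on $F$ and $\eta$, with the following property. Suppose that
\begin{equation}\label{E:tube}
 \sup_{0\le t\le T}|B_t-\min(t,1)|\le\kappa
\end{equation}
and that $Df\in K$ a.e. Then $v_n$ differs by at most $\eta$ on $[0,T]$ from the solution with datum $f$ and driver $(F+H^n)B$, for every $n$.

The event \eqref{E:tube} has positive probability. By Lemma~\ref{L:regular}, we can fix $\lambda_0$ such that the set $\mathcal E$ of paths that satisfy \eqref{E:tube} and are $\lambda_0$-regular on $[0,T]$ has positive probability too. Now fix $\delta_1\le\delta_*$. Lemmas~\ref{L:odd} and~\ref{L:even} show that, if $B\in\mathcal E$, $f$ satisfies \eqref{A:data} and $Df\in K$ a.e., then for all $k$
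\begin{equation}\label{E:gap}
 \big(S^{(F+H^{2k-1})B}(0,T)f\big)(0)\ge96\eta,\qquad\big(S^{(F+H^{2k})B}(0,T)f\big)(0)\le11\eta.
\end{equation}

Put $x_*=2+2/\gamma$ and
\[
 u_0(x,y)=\sum_{m\ge0}2^{-m}g(2^mx-x_*)+\min(y_+,4).
\]
The bumps have disjoint supports, so $u_0$ is bounded and $Du_0\in K$. For $j\ge0$ consider
\[
 f_j(x,y)=2^ju_0\big(2^{-j}(x+x_*),2^{-j}y\big).
\]
The $j$th bump becomes $g(x)$. Every other bump becomes one of some height $h=2^{j-m}\ne1$, supported in $\{|x-(h-1)x_*|\le h\}$. On that set $|x|\ge h(x_*/2-1)=h/\gamma$. Hence $f_j$ satisfies \eqref{A:data}.

Let $u_n$ be as in Lemma~\ref{L:reduction}. The function $2^ju_n(2^{-j}(x+x_*),2^{-j}y,4^{-j}t)$ is the solution with datum $f_j$, the same Hamiltonian $F+H^n$, and the Brownian path $B^{(j)}_t=2^jB_{4^{-j}t}$. Set $z_j=(2^{-j}x_*,0)$ and $t_j=4^{-j}T$, keeping only the $j$ with $t_j\le1$. By \eqref{E:gap}, on the event $\{B^{(j)}\in\mathcal E\}$,
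\begin{equation}\label{E:final}
 u_{2k-1}(z_j,t_j)-u_{2k}(z_j,t_j)\ge85\eta\,2^{-j}\quad\text{for all }k.
\end{equation}
These events all have the same positive probability, so infinitely many of them occur with positive probability. The $j$th event depends only on $B$ on $[0,t_j]$. By Blumenthal's zero-one law, infinitely many occur almost surely.

Let $H=F+\sum_iH_i$. Lemma~\ref{L:reduction} and \eqref{E:final} prove (i) and (ii). They also show that the two families are not Cauchy in probability at $(z_j,t_j)$.

It remains to check the regularity of $H$. It is Lipschitz, and it is smooth outside $\{p_2=0\}$. On $\supp\chi_i$ we have $p_2\ge\ell^{-11i}$ and $|H_i|\le\delta_i$. Hence $\sum_iH_i=o(|p_2|)$ as $p_2\to0$, uniformly in $p_1$, and $H$ is differentiable on $\{p_2=0\}$ as well. Finally, we multiply $H$ by a smooth compactly supported function on $\RR^d$ that equals $1$ near the box $K\times\{0\}^{d-2}$. By Corollary~\ref{C:stab}, this changes none of the solutions in (i), and none of those in (ii) for small $\eps$.
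\end{proof}

\section{Periodic data in dimension three and higher}\label{S:torus}

\begin{theorem}\label{T:torus}
Let $d\ge3$, $u_0(z)=\cos z_1-\cos z_2-\cos z_3$, $t_*=1/200$ and $0<\vartheta<1/2$. There is a Hamiltonian $H$, with the regularity stated in Theorem~\ref{T:plane}, such that with probability at least $1-\vartheta$ neither family of approximations in that theorem converges at $(0,t_*)$. Moreover, neither family converges in law at this point.
\end{theorem}

\begin{proof}
We may take $d=3$. Let $\theta^2=c_*/32$, $c_1=c_*\theta^2/4$ and $\gamma=c_1t_*/10$. Choose $\mathsf a,\mathsf b\in C_c^\infty((1,2);[0,1])$ with $\mathsf a(3/2)=1$ and $\mathsf b=1$ on $\supp\mathsf a$. For $m\ge1$, define
\[
 \chi_{2m-1}(p)=\theta\,\mathsf a(4^mp_2),\quad k(2m-1)=3,\qquad\chi_{2m}(p)=\mathsf b(4^mp_2),\quad k(2m)=1.
\]
Then \eqref{A:layers} holds. Fix $\lambda_0$ such that $B$ is $\lambda_0$-regular on $[0,1]$ with probability at least $1-\vartheta$, and work on this event. Let $u_n$ be the solution with datum $u_0$ and driver $H^nB$.

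We apply Proposition~\ref{P:comparison} on $[0,t_*]$ with $F=0$. All the barriers have diagonal Hessians, and we take $X=D^2\psi$. Their derivatives are bounded independently of $m$, so a single $\delta_1$ serves for all of them.

\smallskip
\emph{Even truncations.} Let $n=2m$, so that $\Theta^n_3\le\theta^2\Theta_1^n$ and $\Theta_1^n\le1$. Set
\[
 \psi=u_0+100t(1-\cos z_1)+\gamma(1+t).
\]
Then $\psi_{11}=-(1-100t)\cos z_1$ and $\psi_{33}=\cos z_3$. Where $\cos z_1\ge1/2$ we have $\psi_{11}\le-1/4$, and so
\[
 \Theta_1^n\MM^+(\psi_{11})+\Theta_3^n\MM^+(\psi_{33})\le\Theta_1^n\big(8\theta^2-c_*/4\big)=0\le\psi_t-\gamma.
\]
Elsewhere the left-hand side is at most $16$, while $\psi_t-\gamma\ge50$. Hence
\[
 u_{2m}(0,t_*)\le-1+2\gamma.
\]

\emph{Odd truncations.} Let $n=2m-1$ with $m\ge2$, and let $q=\frac32\,4^{-m}$. On $\{p_2=q\}$ we have $\Theta^n_3=\theta^2$ and $\Theta^n_1=0$. Let $v$ be the solution with datum
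\[
 f=\cos z_1+(qz_2-1-2q^2)-\cos z_3,
\]
and set
\[
 \psi=f+t\big(c_1-100(1-\cos z_3)\big)-\gamma(1+t).
\]
Where $\cos z_3\ge1/2$ we have $\theta^2\MM^-(\psi_{33})\ge c_1\ge\psi_t+\gamma$. Elsewhere $\psi_t+\gamma\le c_1-50\le\theta^2\MM^-(\psi_{33})$. Hence $v(0,t_*)\ge-1-2q^2+c_1t_*-2\gamma$.

We compare $v$ with $u_n$ in the slab $\{|z_2|<\pi\}$. There $1-\cos z_2\ge2z_2^2/\pi^2\ge qz_2-2q^2$, so $f\le u_0$. Proposition~\ref{P:comparison} also gives $v\le f+17t+\gamma$ and $u_n\ge u_0-17t-\gamma$. On $\{z_2=\pm\pi\}$ we have $u_0-f\ge1\ge34t_*+2\gamma$, and so $v\le u_n$ there. By (S2), $v\le u_n$ in the slab. For large $m$ this yields
\[
 u_{2m-1}(0,t_*)\ge-1+7\gamma.
\]

Let $H=\sum_iH_i$, cut off outside a neighborhood of $[-1,1]^d$. Its regularity is checked as in the proof of Theorem~\ref{T:plane}, and Lemma~\ref{L:reduction} gives the divergence. Along the two subsequences, the laws eventually give mass greater than $1/2$ to $(-\infty,-1+3\gamma]$ and to $[-1+6\gamma,\infty)$ respectively. So they have no common weak limit.
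\end{proof}

\section{Possible extensions and open questions}\label{S:open}

\subsection{Periodic data in the plane}
The barrier in Lemma~\ref{L:even} varies over a length $R$ that tends to infinity with $k$, and the proof of Theorem~\ref{T:torus} needs two directions within each layer. Neither argument applies on the two-dimensional torus. We do not know whether the approximations converge there for every Lipschitz $H$.

\subsection{Second-order equations}
Our examples have no dissipative term. It is natural to ask whether adding $\Delta u\,dt$ to \eqref{E:main} restores convergence. To carry over the present method one would need a version of Proposition~\ref{P:cell} in the presence of diffusion, which we have not proved.

\subsection{The scope of the construction}
Both examples use at least two gradient variables, and in both $DH$ is discontinuous on part of a hyperplane. They have no bearing on dimension one or on continuously differentiable Hamiltonians. They show that the usual regularizations do not define a solution. They do not exclude that some additional principle selects one of the limit points.

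\appendix
\section{Properties of compensators and of Brownian paths}

\begin{proof}[Proof of Lemma~\ref{L:comp}]
In (i) and (ii) we interpolate the drivers linearly along a partition $s=\tau_0<\dots<\tau_m=t$, prove the inequality for the interpolations, and let the mesh tend to zero. Only the values of $L$ at the times $\tau_l$ are used.

(i) The Legendre transform of the convex function $L^*(\tau_l,\cdot)$ equals $L(\tau_l,\cdot)$ on $K$ and $+\infty$ elsewhere. By Hopf's formula \cite{BE,LR}, the solution that starts from $L^*(\tau_l,\cdot)$ at time $\tau_l$ equals
\[
 \max_{p\in K}\big\{p\cdot z-L(\tau_l,p)+A(\tau_{l+1},p)-A(\tau_l,p)\big\}
\]
at time $\tau_{l+1}$. This is at most $L^*(\tau_{l+1},z)$, by the definition of a compensator. The claim follows by comparison and induction on $l$.

(ii) Let $u$ and $v$ be the solutions for $A$ and $\bar A$. They are Lipschitz and differ from $f$ by a bounded amount. So
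\[
 \omega(z,\tau)=\sup_x\{u(x+z,\tau)-v(x,\tau)\}
\]
is finite and Lipschitz. On an interval $(\tau_l,\tau_{l+1})$, write $E=\partial_\tau A$ and $\bar E=\partial_\tau\bar A$. We claim that $\omega_\tau\le(E-\bar E)(D\omega)$ there in the viscosity sense.

Suppose that $\omega-\phi$ has a strict local maximum at some point, with $\phi$ smooth. Maximize
\[
 u(x,\tau)-v(x',\tau')-\phi(x-x',\tau)-\frac{|\tau-\tau'|^2}{\eps}-\kappa\sqrt{1+|x'|^2}
\]
with $(x-x',\tau)$ in a neighborhood of that point. Subtracting the two viscosity inequalities gives $\phi_\tau\le E(D\phi)-\bar E(D\phi+O(\kappa))$ at the maximum. Letting $\eps\to0$ and then $\kappa\to0$ proves the claim.

Since $Df\in K$, we have $\omega(z,s)\le\max_{p\in K}p\cdot z\le L^*(s,z)$. By comparison and (i), $\omega(0,t)\le L^*(t,0)=-\min_KL(t,\cdot)$.

(iii) By definition, $pz-L(\tau,p)\le S^A(s,\tau)f(z)$ for all $z$. For $\tau'\ge\tau$, properties (S1) and (S2) give
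\[
 L(\tau',p)\le L(\tau,p)-A(\tau',p)+A(\tau,p).
\]
In particular $L$ is finite on the given interval. It is convex and lower semicontinuous in $p$, and therefore continuous on that interval.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:regular}]
The variables $(\sigma_{m+1}-\sigma_m)/\lambda^2$ are independent and identically distributed. Their law does not depend on $\lambda$, has mean $1$, and has an exponential moment.

Divide the intervals $[\sigma_m,\sigma_{m+1})$ into consecutive groups of $k=\lceil\lambda^{-1/4}\rceil$. By Cram\'er's bound, a given group has total length in $[0.9\,k\lambda^2,\,1.1\,k\lambda^2]$ with probability at least $1-2e^{-ck}$. By the Borel--Cantelli lemma, almost surely this holds for the first $\lceil2T\lambda^{-2}\rceil$ groups and all sufficiently small dyadic $\lambda$. These groups cover $[0,T]$.

An interval $I\subset[0,T]$ then contains at least $|I|/(1.1\,k\lambda^2)-2$ groups and meets at most $|I|/(0.9\,k\lambda^2)+2$ of them. Each group contains $k$ exit times. Since $k\lambda^2=o(\lambda^{3/2})$, the required bounds follow for small $\lambda$.
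\end{proof}

\end{document}
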